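\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\caL}{\mathscr L}
\newcommand{\eft}{\text{\tiny left}}
\newcommand{\ight}{\text{\tiny right}}
\newcommand{\IRW}{\text{\normalfont IRW}}
\newcommand{\SIP}{\text{\normalfont SIP}}
\newcommand{\SEP}{\text{\normalfont SEP}}
\newcommand{\BEP}{\text{\normalfont BEP}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Factorized duality, stirring and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
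We give a short proof of the classification, due to Redig and Sau, of the
factorized self-duality functions of conservative particle systems with product
jump rates. The duality relation with all dual particles on one site is a
recursion, which determines the function from two of its values and forces the
rates to be of exclusion, inclusion or independent type. For exclusion, the
polynomials in the classification are self-duality functions because a
transposition is its own inverse. The other two cases follow because the
duality relation is rational in the interaction parameter. The corresponding
results for the Brownian energy process are obtained by keeping the terms of
highest degree.
\end{abstract}

\section{Introduction}

A self-duality expresses moments of a system of many particles through the
motion of a few. The most convenient duality functions are products over the
sites, and two families of them are in common use: weighted factorial moments
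\cite{gkrv} and orthogonal polynomials \cite{fg}. Both exist for independent
random walkers ($\IRW$), the symmetric inclusion process ($\SIP$) and the
symmetric exclusion process ($\SEP$). It is natural to ask whether there are
other such processes, or other such functions.

Redig and Sau \cite{rs} showed that, among systems whose jump rates are a
product of a departure factor and an arrival factor, there are none. This
classification is their main result, assembled in
\cite[Theorem 2.1, Sections 4.1 and 5.4]{rs}; it is Theorem \ref{main} below.
Their proof has two parts. To show that the list is \emph{complete}, they
integrate a duality function against the stationary product measures, identify
the result by a theorem on harmonic functions, and invert the transform. To show
that the list is \emph{correct}, they intertwine the generator with a
differential operator, invert the intertwining, and use identities for
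hypergeometric functions.

Correctness has several other proofs, by recurrence relations \cite{fg}, Lie
algebra representations \cite{groen} and unitary symmetries \cite{cfggr}. The
shortest one we know that covers all three processes checks detailed balance,
checks that the generator commutes with the removal of a particle \cite{cgr},
and passes from the resulting classical duality to the orthogonal one by a
further symmetry \cite{frs,fjrw}. We know of no proof of completeness other
than that of \cite{rs}.

In this paper we prove both parts without stationary measures, commutation
relations, generating functions or identities for special functions.
Completeness is read off from a single instance of the duality relation. For
correctness, we split each site of $\SEP(\gamma)$ into $\gamma$ cells, so that
the generator becomes a sum of transpositions and self-duality is an evident
symmetry. Nothing remains to be checked for $\IRW$ and $\SIP$: the difference of
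the two sides of the duality relation is a rational function of one parameter,
and the exclusion processes provide infinitely many zeros.

Several ingredients are borrowed. Lemma \ref{rates} is a small variation on the
proof of \cite[Theorem 2.1]{rs}. Splitting sites into cells is the ladder
construction of \cite{gkrv}, and product duality functions for simple exclusion
are classical \cite{ligg,sl}. Closest to our argument is
\cite[Theorem 5.4]{rs2}, where Redig and Sau derive the factorized
self-dualities of $\SEP(\gamma)$ from the ladder; Section \ref{secsep} is a
condensed form of that derivation. The three processes are written as a
one-parameter family in \cite{cgr2}, and continuation in the site capacity is
a familiar device for vertex models \cite{cp}. Section \ref{secdiff} uses an
algebraic form of the many-particle limit of \cite{gkrv}. What we add is the
recursive proof of completeness, in both the discrete and the continuous
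setting, and the observation that the ladder argument alone already implies
all the other dualities.

The paper is organized as follows. Section \ref{secsetting} contains the
definitions and the classification theorem. Section \ref{secunique} shows that
two numbers determine a duality function, and finds the admissible rates.
Section \ref{secexist} verifies the dualities and finishes the proof. Section
\ref{secdiff} treats the continuous counterparts. The results of
\cite[Section 3]{rs} on ergodic measures are a separate matter, and we neither
use nor reprove them.

\section{Setting}\label{secsetting}

\subsection{Sites and particle systems}

We work in the framework of \cite{rs}. The set of sites $V$ is either finite,
with at least two elements, or $\mathbb Z^d$. The weights
$p:V\times V\to\R_+$ are irreducible and vanish on the diagonal; on
$\mathbb Z^d$ they have finite range and bounded row sums. We call $y$ a
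\emph{neighbor} of $x$ if $p(x,y)+p(y,x)>0$. Every site has at least one
neighbor, and finitely many.

Occupation numbers lie in $E=\N=\{0,1,\ldots\}$ or in $E=\{0,\ldots,N\}$ with
$N\geq1$. The generator is $L=\sum_{x,y}p(x,y)L_{x,y}$, where $L_{x,y}$ acts on
the variables $(n,m)=(\eta_x,\eta_y)$ of $\eta\in E^V$ by
\begin{equation}\label{gen}
\begin{split}
L_{x,y}F(n,m)={}&u(n)v(m)\,[F(n-1,m+1)-F(n,m)]\\
&+u(m)v(n)\,[F(n+1,m-1)-F(n,m)]\ .
\end{split}
\end{equation}
Here $u(0)=0$, $u(1)=1$, and $v(N)=0$ if $E$ is finite; all other values of $u$
and $v$ are positive. Terms with zero rate are always omitted. After rescaling
time we may, and do, assume that $v(0)=1$.

\subsection{Factorized duality}

Let $d:E\times E\to\R$ satisfy $d(0,\cdot)\equiv1$. For $\eta\in E^V$ and for
$\xi\in E^V$ with $|\xi|=\sum_x\xi_x<\infty$, put
\begin{equation}\label{fact}
D(\xi,\eta)=\prod_{x\in V}d(\xi_x,\eta_x)\ .
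\end{equation}
We call $d$ a \emph{single-site self-duality function} if
\begin{equation}\label{dual}
L_\eft D(\xi,\eta)=L_\ight D(\xi,\eta)
\end{equation}
for all such $\xi,\eta$, where the subscript tells on which argument $L$ acts.
Both sides are finite sums. Since $L_{x,y}$ affects only two factors of $D$,
the relation for a single edge implies the relation on every $V$.

For given $\xi$, \eqref{dual} involves finitely many coordinates of $\eta$, so
it suffices to require it when $|\eta|<\infty$. For fixed $|\xi|$ and $|\eta|$
the function $D$ is bounded, and $L_\eft$, $L_\ight$ are commuting bounded
operators. Hence \eqref{dual} is equivalent to
$\E_\xi D(\xi(t),\eta)=\E_\eta D(\xi,\eta(t))$ for all $t\geq0$ and all finite
configurations.

\subsection{Basic examples and the classification}

The basic examples have the rates
\begin{equation}\label{linear}
u(n)=n\ ,\qquad v(n)=1+\sigma n\ .
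\end{equation}
Up to the time scale, they are
\begin{itemize}
\item[(I)] $\IRW$, with $\sigma=0$ and $E=\N$;
\item[(II)] $\SIP(\alpha)$, with $\sigma=1/\alpha>0$ and $E=\N$;
\item[(III)] $\SEP(\gamma)$, with $\sigma=-1/\gamma$ and
$E=\{0,\ldots,\gamma\}$ for an integer $\gamma\geq1$.
\end{itemize}
Our $\sigma$ is the ratio $\sigma/\beta$ of \cite{rs}. Write
$\ff nr=n(n-1)\cdots(n-r+1)$ and $\varphi_r=\prod_{j=0}^{r-1}(1+\sigma j)$.
Empty products and $0^0$ equal $1$. For $a,b\in\R$ and $k,n\in E$, define
\begin{equation}\label{dab}
d_{a,b}(k,n)=\sum_{r=0}^{k}a^{k-r}b^r\,
\frac{\ff kr\,\ff nr}{r!\,\varphi_r}\ .
\end{equation}
In particular $d_{a,b}(0,n)=1$ and $d_{a,b}(1,n)=a+bn$.

\begin{theorem}[Redig--Sau]\label{main}
Let $d(0,\cdot)\equiv1$, and put $a=d(1,0)$ and $b=d(1,1)-d(1,0)$. Then $d$ is
a single-site self-duality function for $L$ if and only if one of the following
holds:
\begin{itemize}
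\item[(1)] $b=0$ and $d(k,n)=a^k$ for all $k,n\in E$;
\item[(2)] $b\neq0$, the process is one of {\normalfont(I)--(III)}, and
$d=d_{a,b}$.
\end{itemize}
\end{theorem}

Thus a self-duality with non-constant $d(1,\cdot)$ forces the rates
\eqref{linear} and an affine $d(1,\cdot)$, which is \cite[Theorem 2.1]{rs}.
Section \ref{secpoly} matches \eqref{dab} with the classical and orthogonal
polynomials.

\section{A recursion for duality functions}\label{secunique}

Let $d$ be a single-site self-duality function, and let $k,n,m\in E$ with
$k\geq1$. Take for $\xi$ the configuration with $k$ particles at a site $x$
and none elsewhere. Let $\eta$ have $n$ particles at $x$ and $m$ at each
neighbor of $x$. Only the edges at $x$ contribute to \eqref{dual}, and they all
contribute the same expression. Dividing by their total weight gives
\begin{equation}\label{key}
\begin{split}
u(k)\,[d(k-1,n)\,d(1,m)-d(k,n)]={}&u(n)v(m)\,[d(k,n-1)-d(k,n)]\\
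&+u(m)v(n)\,[d(k,n+1)-d(k,n)]\ .
\end{split}
\end{equation}

\begin{lemma}\label{unique}
For any rates $u,v$, there is at most one single-site self-duality function with
given values of $a$ and $b$.
\end{lemma}

\begin{proof}
With $n=m=0$, \eqref{key} says $d(k,0)=a\,d(k-1,0)$, so $d(k,0)=a^k$. Now take
$m=1$, so that $d(1,m)=a+b$. Whenever $n+1\in E$, the coefficient $v(n)$ of
$d(k,n+1)$ is non-zero. Thus $d(k,n+1)$ is determined by $d(k-1,\cdot)$ and
$d(k,0),\ldots,d(k,n)$. Induct on $k$, and for each $k$ on $n$.
\end{proof}

\begin{lemma}\label{rates}
If there is a single-site self-duality function with $b\neq0$, then the process
is one of {\normalfont(I)--(III)}.
\end{lemma}

\begin{proof}
Take $k=1$ in \eqref{key} and write $h=d(1,\cdot)$. The case $n=0$ gives
$h(m)=a+b\,u(m)$. The case $m=0$ then gives $h(n)-h(n-1)=b$ for $n\geq1$. Hence
$h(n)=a+bn$ and $u(n)=n$. The case $m=1$ now reads $1-n=-n\,v(1)+v(n)$, which
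is \eqref{linear} with $\sigma=v(1)-1$. If $E=\N$, positivity of $v$ gives
$\sigma\geq0$. Otherwise $v(N)=0$ gives $\sigma=-1/N$.
\end{proof}

\section{From stirring to self-duality}\label{secexist}

\begin{proposition}\label{exist}
For each of the processes {\normalfont(I)--(III)} and all $a,b\in\R$, the
function $d_{a,b}$ is a single-site self-duality function.
\end{proposition}

It suffices to treat one edge. In the proof we therefore write $L$ for the
operator \eqref{gen}, $\xi=(k,l)$, $\eta=(n,m)$ and
$D(\xi,\eta)=d_{a,b}(k,n)\,d_{a,b}(l,m)$.

\subsection{Exclusion processes}\label{secsep}

Let $\sigma=-1/\gamma$. Replace the two sites by disjoint sets $X$ and $Y$ of
$\gamma$ cells each. The \emph{type} of a set $B\subset X\cup Y$ is
$[B]=(|B\cap X|,|B\cap Y|)$. Let $\tau$ range over the $\gamma^2$
transpositions of a cell of $X$ with a cell of $Y$. If $[B]=(n,m)$, then
$n(\gamma-m)$ of them move an element of $B$ from $X$ to $Y$, another
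$m(\gamma-n)$ move one from $Y$ to $X$, and the rest fix $B$. Therefore
\begin{equation}\label{stir}
\gamma\,LF([B])=\sum_\tau\big(F([\tau B])-F([B])\big)\ .
\end{equation}
For $A,B\subset X\cup Y$, define
\[
K(A,B)=\prod_{i\in A}\big(a+\gamma b\,\mathbf 1_B(i)\big)\ .
\]
Permuting $A$ and $B$ together does not change $K$, and $\tau^{-1}=\tau$. Hence
\begin{equation}\label{sym}
K(\tau A,B)=K(A,\tau B)\ .
\end{equation}

Let $A$ and $B$ have types $(k,l)$ and $(n,m)$. We claim that
\begin{equation}\label{avg}
\E\,K(A,B)=D([A],[B])
\end{equation}
if either one of the two sets is fixed and the other is uniform among the sets
of its type. The factors of $K$ coming from $X$ and from $Y$ are independent,
and the first expands as
\[
\sum_{R\subset A\cap B\cap X}a^{k-|R|}(\gamma b)^{|R|}\ .
\]
Whichever set is fixed, the expected number of such $R$ of size $r$ is
$\ff kr\,\ff nr/(r!\,\ff\gamma r)$. As $\ff\gamma r=\gamma^r\varphi_r$, this
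factor has mean $d_{a,b}(k,n)$. The same holds for $Y$, which proves
\eqref{avg}.

Now let $A$ and $B$ be independent and uniform of types $\xi$ and $\eta$. Then
\[
\gamma\,L_\eft D(\xi,\eta)
=\sum_\tau\E\big[K(\tau A,B)-K(A,B)\big]
=\sum_\tau\E\big[K(A,\tau B)-K(A,B)\big]
=\gamma\,L_\ight D(\xi,\eta)\ .
\]
The first equality is \eqref{stir} and \eqref{avg} conditionally on $A$, the
second is \eqref{sym}, and the third is \eqref{stir} and \eqref{avg}
conditionally on $B$. This proves Proposition \ref{exist} in case (III).

\subsection{Independent walkers and inclusion processes}\label{secsip}

Fix $a,b\in\R$ and $\xi=(k,l)$, $\eta=(n,m)$ in $\N^2$, and regard $\sigma$ as
a variable in \eqref{linear} and \eqref{dab}. Jumps preserve $k+l$, so only the
$\varphi_r$ with $r\leq k+l$ occur in the duality relation, and these divide
$\varphi_{k+l}$. Consequently
\[
\varphi_{k+l}^{\,2}\,\big(L_\eft D-L_\ight D\big)(\xi,\eta)
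\]
is a polynomial in $\sigma$. By Section \ref{secsep} it vanishes at
$\sigma=-1/\gamma$ for every integer $\gamma>k+l+n+m$, so it is identically
zero. Since $\varphi_{k+l}>0$ for $\sigma\geq0$, this proves Proposition
\ref{exist} in cases (I) and (II). \qed

\begin{proof}[Proof of Theorem \ref{main}]
The function in (1) gives $D=a^{|\xi|}$, for which both sides of \eqref{dual}
vanish. The function in (2) satisfies \eqref{dual} by Proposition \ref{exist}.
Conversely, let $d$ be a single-site self-duality function. If $b\neq0$, the
process is one of (I)--(III) by Lemma \ref{rates}. So in either case the
statement lists a self-duality function with the same $a$ and $b$ as $d$, and
Lemma \ref{unique} shows that it equals $d$.
\end{proof}

\subsection{Classical and orthogonal polynomials}\label{secpoly}

For $a=0$, \eqref{dab} is the classical function $b^k\,\ff nk/\varphi_k$. For
$a\neq0$ it is, term by term,
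\[
a^k\,{}_2F_0\Big(-k,-n;\,;\frac ba\Big)\quad(\sigma=0)\ ,\qquad
a^k\,{}_2F_1\Big(-k,-n;\frac1\sigma;\frac{b}{a\sigma}\Big)\quad(\sigma\neq0)\ .
\]
These series are the definitions of the Charlier polynomials in case (I), the
Meixner polynomials in case (II) and the Kravchuk polynomials in case (III)
\cite[Chapter 9]{kls}. They are orthogonal for the Poisson, negative binomial
or binomial law with mean $-a/b$, provided $-a/b>0$ and, in case (III),
$-a/b<\gamma$. We have thus recovered the list in \cite[Section 4.1]{rs}.

\begin{remark}
For finite $V$, one may assume only that $d(0,\cdot)$ has no zeros, as in
\cite[Remark 2.1]{rs}. Indeed, \eqref{dual} with $\xi=0$ says that
$\prod_xd(0,\eta_x)$ is harmonic. It is therefore constant on each of the finite
irreducible classes $\{|\eta|=j\}$. This gives
$d(0,n+1)\,d(0,0)=d(0,n)\,d(0,1)$, so $d(0,n)=d(0,0)\,c^n$ for some $c\neq0$.
Dividing $d(k,n)$ by $d(0,n)$ multiplies $D$ by a function of $|\eta|$, and
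Theorem \ref{main} applies to the quotient.
\end{remark}

\section{Interacting diffusions}\label{secdiff}

Let $\sigma\geq0$, and let $L$ have the rates \eqref{linear}. Its continuous
counterpart on $\R_+^V$ is $\caL=\sum_{x,y}p(x,y)\caL_{x,y}$, with
\[
\caL_{x,y}=-(z_x-z_y)(\partial_x-\partial_y)
+\sigma z_xz_y(\partial_x-\partial_y)^2\ .
\]
For $\sigma=1/\alpha$ this generates the Brownian energy process
$\BEP(\alpha)$, up to the time scale; for $\sigma=0$ it generates a linear flow.
As in \cite{rs}, duality is understood at the level of generators. Dual
configurations have finitely many non-zero entries. The next theorem contains
the results of \cite[Sections 4.2 and 5.4]{rs} on normalized duality functions
for these processes.

\begin{theorem}\label{diff}
\begin{itemize}
\item[(1)] Let $g:\N\times\R_+\to\R$ be $C^2$ in its second variable, with
$g(0,\cdot)\equiv1$. Then $D(\xi,z)=\prod_xg(\xi_x,z_x)$ satisfies
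$L_\eft D=\caL_\ight D$ if and only if, for some $a,b\in\R$,
\[
g(k,z)=g_{a,b}(k,z):=\sum_{r=0}^k\binom kr a^{k-r}\frac{(bz)^r}{\varphi_r}\ .
\]
\item[(2)] Let $f$ be real analytic on a neighborhood of $\R_+^2$, with
$f(0,\cdot)\equiv1$. Then $D(w,z)=\prod_xf(w_x,z_x)$ satisfies
$\caL_\eft D=\caL_\ight D$ if and only if, for some $a,b\in\R$ and all
$w,z\geq0$,
\[
f(w,z)=f_{a,b}(w,z):=e^{aw}\sum_{r=0}^\infty\frac{(bwz)^r}{r!\,\varphi_r}\ .
\]
\end{itemize}
\end{theorem}

For $\sigma=0$ these functions are $(a+bz)^k$ and $e^{aw+bwz}$. For
$\sigma=1/\alpha$ they are the monomials ($a=0$), the Laguerre polynomials
$a^k\,{}_1F_1(-k;\alpha;-b\alpha z/a)$, and the Bessel kernels
$e^{aw}\,{}_0F_1(;\alpha;b\alpha wz)$.

\begin{proof}
\emph{The functions are duality functions.} Work on one edge. If $F(n,m)$ is a
polynomial of degree at most $j$, let $F^\ast$ be its homogeneous part of degree
$j$. With $F_\pm=F(n\pm1,m\mp1)$ we have
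\[
LF=n(F_--F)+m(F_+-F)+\sigma nm\,(F_+-2F+F_-)\ .
\]
By Taylor's formula, $LF$ has degree at most $j$ and
\begin{equation}\label{top}
(LF)^\ast=\caL F^\ast\ .
\end{equation}
Write $d_{a,b}(k,n)\,d_{a,b}(l,m)=\sum_jb^jP_j$. Since $b$ is arbitrary,
Proposition \ref{exist} gives $L_\eft P_j=L_\ight P_j$ for each $j$. For fixed
$(k,l)$ this is an identity between polynomials of degree at most $j$ in
$(n,m)$. Passing from $P_j$ to $P_j^\ast$ replaces $\ff nr\,\ff ms$ by
$n^rm^s$, and \eqref{top} gives
\begin{equation}\label{mixed}
L_\eft P_j^\ast=\caL_\ight P_j^\ast\ .
\end{equation}
As $\sum_jb^jP_j^\ast=g_{a,b}(k,n)\,g_{a,b}(l,m)$, the function $g_{a,b}$ is a
duality function.

For $a=1$, $P_j^\ast$ is also a polynomial of degree at most $j$ in $(k,l)$.
Apply \eqref{top} to \eqref{mixed} in these variables, which replaces
$\ff kr\,\ff ls$ by $k^rl^s$, then multiply by $b^j$ and sum over $j$. This is
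the self-duality relation for $f_{0,b}$. The series may be differentiated term
by term because $\varphi_r\geq1$. Finally, multiplication by $e^{a(w_x+w_y)}$
commutes with $\caL_\eft$ and $\caL_\ight$, which gives the relation for
$f_{a,b}$.

\emph{There are no others.} In (1), choose configurations as in Section
\ref{secunique}: $k\geq1$ dual particles at $x$, energy $z$ at $x$, and energy
$\bar z$ at its neighbors. The duality relation becomes
\begin{equation}\label{keyc}
k\,[g(k-1,z)\,g(1,\bar z)-g(k,z)]
=-z\,\partial_zg(k,z)+\bar z\,(\partial_z+\sigma z\partial_z^2)\,g(k,z)\ .
\end{equation}
For $k=1$ and fixed $z$, this shows that $g(1,\bar z)=a+b\bar z$ for some
$a,b$. Let $k\geq2$, suppose that $g(k-1,\cdot)=g_{a,b}(k-1,\cdot)$, and put
$h=g(k,\cdot)-g_{a,b}(k,\cdot)$. Both $g$ and $g_{a,b}$ satisfy \eqref{keyc}.
Subtracting and comparing coefficients of $\bar z$, we get $zh'=kh$ and
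$h'+\sigma zh''=0$. The first equation gives $h=Cz^k$, and the second gives
$Ck(1+\sigma(k-1))=0$. Hence $h=0$, and $g=g_{a,b}$ by induction.

In (2), put dual energy $w$ at $x$ and none elsewhere. The relation becomes
\[
w\,[f(w,z)\,\partial_wf(0,\bar z)-\partial_wf(w,z)]
=-z\,\partial_zf(w,z)+\bar z\,(\partial_z+\sigma z\partial_z^2)f(w,z)\ .
\]
Differentiating $k$ times at $w=0$ shows that $g(k,z)=\partial_w^kf(0,z)$
satisfies \eqref{keyc}, so $g=g_{a,b}$ for some $a,b$. By Leibniz's rule,
$\partial_w^kf_{a,b}(0,z)=g_{a,b}(k,z)$ as well. Analyticity gives
$f=f_{a,b}$.
\end{proof}

\begin{remark}
The tables in Section 5.4 of the arXiv version of \cite{rs} also have continuous
entries for exclusion, where $\caL$ is not a Markov generator. We have left them
out because they do not hold as written. The series
${}_0F_1(;-\gamma;\cdot)$ has vanishing denominators. Moreover, for $\gamma=1$
and $\xi=(1,1)$ the classical mixed function is a multiple of $z_xz_y$; no dual
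particle can jump, yet $\caL_{x,y}(z_xz_y)=z_x^2+z_y^2$. The self-dualities of
$\SEP(\gamma)$ itself are unaffected, and Section \ref{secsep} proves them
directly.
\end{remark}

\end{document}
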